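\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Subordinacy via Bounded Fundamental Solutions]{Subordinacy Theory for Long-Range Operators: A Short Proof via Bounded Fundamental Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Xu and Zhou proved that a Schr\"odinger operator on a strip is purely absolutely continuous on the set of energies where its cocycle is partially hyperbolic and bounded on the center bundle. We prove their theorem in full generality in about one page. The splitting produces a bounded solution of $(H-E)g=\phi$ for every point source $\phi$. Cutting $g$ off at distance $1/\epsilon$ then shows that the spectral measure of $\phi$ gives mass $O(\epsilon)$ to $(E-\epsilon,E+\epsilon)$.

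The argument takes place at one real energy and uses neither Weyl matrices nor the symplectic structure. It also lowers the exponent in their quantitative estimate from $42$ to $2$ and removes the exceptional energies from that estimate. The same cutoff gives their lower bound for infinite-range operators with a bounded solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spectral measures of the long-range operator
\begin{equation}\label{long}
(L_{v,w}u)_n=\sum_{k\in\Z}w_ku_{n+k}+v_nu_n,\qquad n\in\Z,
\end{equation}
on $\ell^2(\Z)$, with summable hopping $w_{-k}=\overline{w_k}$ and a bounded real potential $v$. If the hopping has finite range $m$, grouping the sites into blocks of length $m$ produces a nearest-neighbor operator on $\ell^2(\Z,\CC^m)$. Our main object is therefore the Schr\"odinger operator on the strip,
\begin{equation}\label{strip}
(H_{V,T,\omega}u)_n=Cu_{n+1}+V(T^n\omega)u_n+C^*u_{n-1},\qquad n\in\Z.
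\end{equation}
Here $T$ is a homeomorphism of a compact metric space $\Omega$, $V$ is a continuous map from $\Omega$ to the Hermitian $m\times m$ matrices, and $C\in\mathrm{GL}(m,\CC)$. The eigenvalue equation of \eqref{strip} is encoded by the cocycle $(T,A_E)$, where
\[
A_E(\omega)=\begin{pmatrix}C^{-1}(E-V(\omega))&-C^{-1}C^*\\ I&0\end{pmatrix}.
\]
We denote its iterates by $(A_E)_n(\omega)$, $n\in\Z$.

\subsection{Spectral types and growth of solutions}

Subordinacy theory, founded by Gilbert and Pearson \cite{GP} and made quantitative by Jitomirskaya and Last \cite{JL}, reads the spectral type of a scalar Schr\"odinger operator from the growth of its solutions. Its best known consequence is that there is no singular spectrum on the set of energies where all solutions are bounded. Simon \cite{Simon} gave a short direct proof of this by estimating the Weyl function.

\subsubsection{Finite-range operators}

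On a strip, absolutely continuous spectrum can coexist with exponentially growing solutions, as the theory of Kotani and Simon \cite{KS} shows. The criteria of Oliveira--Carvalho \cite{OC} and Moszy\'nski--\'Swiderski \cite{MS} control all solutions at once, and so do not cover this situation. Answering a question of Jitomirskaya, Wang, Xu and Zhou \cite{WXZ} found a criterion that does. It applies to partially hyperbolic cocycles, for which
\[
\CC^{2m}=E^u_{A_E}(\omega)\oplus E^c_{A_E}(\omega)\oplus E^s_{A_E}(\omega)
\]
(see Section \ref{sec:ph}), and it asks for boundedness only on the center.

\begin{theorem}[{\cite[Theorem 1.1]{WXZ}}]\label{main}
For every $\omega\in\Omega$, the operator $H_{V,T,\omega}$ is purely absolutely continuous on the set $\mathcal B_\omega$ of all $E\in\R$ such that $(T,A_E)$ is partially hyperbolic and
\[
\sup_{n\in\Z}\big\|(A_E)_n(\omega)|_{E^c_{A_E}}\big\|<\infty .
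\]
\end{theorem}

Our purpose is to give a short proof of this theorem. The only earlier proof known to us is the one in \cite{WXZ}. Related recent work constructs center bundles for analytic hopping \cite{LWYZ}, and gives criteria in terms of transfer matrix norms integrated over an energy interval \cite{BST}.

For the all-phases results in \cite{WXZ}, a finite-scale form of Theorem \ref{main} is needed. Our proof gives the following one, where $\mu_\omega$ is the canonical spectral measure of $H_{V,T,\omega}$.

\begin{theorem}\label{quant}
Let $E\in\R$ and let $(T,A_E)$ be partially hyperbolic. Then for every $\omega\in\Omega$ and $0<\epsilon\le1$,
\[
\mu_\omega(E-\epsilon,E+\epsilon)\le K\epsilon\Big(1+\max_{0\le n\le 2/\epsilon}\big\|(A_E)_n(\omega)|_{E^c_{A_E}}\big\|\Big)^2,
\]
where $K=K(E,\omega)$ is given explicitly by \eqref{K}.
\end{theorem}

\begin{rem}
\begin{enumerate}
\item The corresponding estimate in \cite[Corollary 5.7]{WXZ} has exponent $42$ and omits a countable set of energies depending on $\omega$. The exponent $2$ agrees with the scalar estimate that follows from \cite{JL}; see \cite{Avila}.
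\item The proof of Theorem \ref{main} uses only one property of $E$: \emph{every solution is the sum of a solution bounded at $+\infty$ and a solution bounded at $-\infty$}. Thus, for an arbitrary bounded sequence of Hermitian potentials, there is no singular spectrum on the set of such energies.
\end{enumerate}
\end{rem}

\subsubsection{Infinite-range operators}

The second subordinacy result of \cite{WXZ} extends a lower bound of Kiselev and Last \cite{KL} to \eqref{long}. It is independent of Theorem \ref{main}, but the same cutoff proves it. For a finite measure $\mu$, put
\[
D^{+,\alpha}_\mu(E)=\limsup_{\epsilon\to0}\frac{\mu(E-\epsilon,E+\epsilon)}{(2\epsilon)^{\alpha}}.
\]

\begin{theorem}\label{inf}
Suppose that $\sum_k|k|^{3/2}|w_k|<\infty$. Let $E\in\R$, and let $u$ be a bounded solution of $L_{v,w}u=Eu$ with
\begin{equation}\label{liminf}
\liminf_{R\to\infty}R^{-\alpha}\sum_{|n|\le R}|u_n|^2<\infty.
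\end{equation}
If $\phi$ is finitely supported and $\langle\phi,u\rangle\ne0$, then its spectral measure satisfies $D^{+,\alpha}_{\mu_\phi}(E)>0$.
\end{theorem}

\begin{rem}\label{rem:bdd}
In \cite[Theorem 1.3]{WXZ} the stronger decay $w_k=O(|k|^{-3})$ is assumed. Boundedness of $u$ is not written in that statement, but it is required in the proof (through \cite[Proposition 6.4]{WXZ}) and holds in the applications. Appendix \ref{app} shows that \eqref{liminf} alone is not enough.
\end{rem}

\subsection{Difficulty and method}

The proof of Theorem \ref{main} in \cite[Sections 3 and 5]{WXZ} follows Simon's route and estimates the two half-line Weyl matrices at $E+i\epsilon$. This requires continuing the splitting to complex energies, bounding the angle between Weyl solutions and the stable bundle, inverting the center cocycle by symplectic algebra, and telescoping between varying center spaces. Matrix inequalities then combine the two half-lines. The angle bound fails at certain half-line eigenvalues, which need a separate Wronskian argument.

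Each of these steps is caused either by moving the energy or by restricting the operator to a half-line. We do neither, and work instead with the \emph{inhomogeneous} equation on the whole line at the given energy.

\subsection{Ideas of the proof}

Let $\phi$ be supported at one site. A fundamental solution, that is, a sequence $g$ with $(H-E)g=\phi$, consists of two solutions of the homogeneous equation, one on each side of that site, with a prescribed difference. We send the stable and center components of this difference to the right, and the unstable component to the left. For $E\in\mathcal B_\omega$ the resulting $g$ is bounded. Multiplying it by a tent function $\chi$ of width $1/\epsilon$ gives
\[
\phi=(H-E)(\chi g)-r,\qquad \|\chi g\|=O(\epsilon^{-1/2}),\qquad \|r\|=O(\epsilon^{1/2}).
\]
On the spectral subspace of $[E-\epsilon,E+\epsilon]$, the operator $H-E$ has norm at most $\epsilon$. So the projection of $\phi$ to this subspace has norm $O(\epsilon^{1/2})$, which is the required bound.

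Both devices are classical. Gluing solutions that behave well on opposite half-lines is the usual construction of a Green's function, as in the theory of dichotomies \cite{Coppel}. Cutting off a solution and estimating the commutator is Shnol's argument \cite{Shnol}; see \cite{Han} for Shnol's theorem in the long-range setting. There, as in \cite{KL}, a solution of the homogeneous equation shows that spectrum is present. The point here is that the same cutoff, applied to a fundamental solution, bounds the spectral measure from above.

\subsection{Outline of the paper}

Section \ref{pre} fixes notation and recalls a textbook fact about singular measures. Theorems \ref{main} and \ref{quant} are proved in Section \ref{sec:strip}. Theorem \ref{inf} is proved in Section \ref{sec:inf}, and Appendix \ref{app} contains the example announced in Remark \ref{rem:bdd}. No result of \cite{WXZ} is used. We do not revisit the KAM and monotonicity arguments by which that paper applies subordinacy to quasi-periodic operators.

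\section{Preliminaries}\label{pre}

\subsection{Cocycles and partial hyperbolicity}\label{sec:ph}

Fix $\omega$ and write $H=H_{V,T,\omega}$. Formula \eqref{strip} defines $Hu$ for every sequence $u:\Z\to\CC^m$. By a \emph{solution} we mean any such sequence with $Hu=Eu$. Since $C$ is invertible, the values of a solution at two consecutive sites can be prescribed freely and determine it, and
\begin{equation}\label{transfer}
\begin{pmatrix}u_n\\u_{n-1}\end{pmatrix}=(A_E)_n(\omega)\begin{pmatrix}u_0\\u_{-1}\end{pmatrix},\qquad n\in\Z.
\end{equation}
We call $(u_0,u_{-1})\in\CC^{2m}$ the \emph{initial vector} of $u$.

Partial hyperbolicity of $(T,A_E)$ means that there is an invariant dominated splitting $E^u_{A_E}\oplus E^c_{A_E}\oplus E^s_{A_E}$, whose summands may be trivial, and constants $K_0,c>0$, such that
\begin{equation}\label{ph}
\big\|(A_E)_n(\omega)|_{E^s_{A_E}}\big\|\le K_0e^{-cn},\qquad
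\big\|(A_E)_{-n}(\omega)|_{E^u_{A_E}}\big\|\le K_0e^{-cn}
\end{equation}
for all $n\ge0$ and $\omega\in\Omega$. Let $\pi^u,\pi^c,\pi^s$ be the projections of $\CC^{2m}$ defined by the splitting at $\omega$.

\subsection{Spectral measures}

For $\phi\in\ell^2(\Z,\CC^m)$, let $\mu_\phi(B)=\|\one_B(H)\phi\|^2$. For $e\in\CC^m$, let $\delta_ke$ be the sequence equal to $e$ at $k$ and to $0$ elsewhere. If $e_1,\dots,e_m$ is the standard basis of $\CC^m$, the vectors $\delta_ke_j$ form an orthonormal basis of $\ell^2(\Z,\CC^m)$. The canonical spectral measure is
\[
\mu_\omega=\sum_{k=0}^1\sum_{j=1}^m\mu_{\delta_ke_j}.
\]

We say that $H$ is \emph{purely absolutely continuous} on $X\subset\R$ if $X$ is a null set for the singular part of every $\mu_\phi$, and hence for that of $\mu_\omega$.

\begin{lemma}\label{vp}
Let $Y$ be the set of $E\in\R$ such that, for each basis vector $\phi=\delta_ke_j$,
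\begin{equation}\label{lip}
\sup_{R\in\mathbb N}R\,\mu_\phi\big([E-R^{-1},E+R^{-1}]\big)<\infty .
\end{equation}
Then $H$ is purely absolutely continuous on $Y$.
\end{lemma}

\begin{proof}
By the theorem of de la Vall\'ee Poussin \cite[Theorem 7.15]{Rudin}, a finite positive singular Borel measure $\nu$ on $\R$ satisfies $\nu(E-\epsilon,E+\epsilon)/\epsilon\to\infty$ as $\epsilon\to0$, for $\nu$-almost every $E$. So for each basis vector $\phi$, the singular part of $\mu_\phi$ vanishes on the Borel set $Y$. Equivalently, $\one_Y(H)P_{\rm sing}\phi=0$, where $P_{\rm sing}$ projects onto the singular subspace of $H$. Hence $\one_Y(H)P_{\rm sing}=0$.
\end{proof}

\section{Subordinacy for operators on the strip}\label{sec:strip}

Throughout this section $E\in\R$ and $\phi=\delta_ke$, with $k\in\Z$ and $e\in\CC^m$.

\subsection{Estimate for the spectral measure}

Any fundamental solution bounds $\mu_\phi$ from above.

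\begin{lemma}\label{cut}
If $g:\Z\to\CC^m$ satisfies $(H-E)g=\phi$, then for every integer $R\ge1$,
\[
\mu_\phi\big([E-R^{-1},E+R^{-1}]\big)\le\frac{(1+2\|C\|)^2}{R^2}\sum_{|n-k|\le R}|g_n|^2 .
\]
\end{lemma}

\begin{proof}
Put $G=(\sum_{|n-k|\le R}|g_n|^2)^{1/2}$ and $\chi_n=\max\{0,1-|n-k|/R\}$. The sequence $\chi g$ is finitely supported and $\|\chi g\|\le G$. Since $\chi\phi=\phi$, we have $(H-E)(\chi g)=\phi+r$, where
\[
r_n=(\chi_{n+1}-\chi_n)Cg_{n+1}+(\chi_{n-1}-\chi_n)C^*g_{n-1}.
\]
The difference $\chi_{n\pm1}-\chi_n$ has modulus at most $1/R$, and it vanishes when $|n\pm1-k|>R$. Hence $\|r\|\le2\|C\|G/R$.

Let $P$ be the spectral projection of $H$ for $[E-R^{-1},E+R^{-1}]$. Then $\|P(H-E)\|\le1/R$, so
\[
\|P\phi\|\le\|P(H-E)(\chi g)\|+\|r\|\le\frac{(1+2\|C\|)G}{R}.
\]
Squaring gives the claim.
\end{proof}

\subsection{Gluing argument}

Next we construct fundamental solutions.

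\begin{lemma}\label{glue}
Let $h$ be the solution with $h_k=0$ and $h_{k+1}=C^{-1}e$. If $h=h^++h^-$ with $h^\pm$ solutions, then
\[
g_n=\begin{cases}h^+_n,&n>k,\\-h^-_n,&n\le k,\end{cases}
\]
satisfies $(H-E)g=\phi$.
\end{lemma}

\begin{proof}
Let $f=g+h^-$. Then $f_n=0$ for $n\le k$ and, since $h_k=0$, $f_n=h_n$ for $n\ge k$. So $(H-E)f$ vanishes at every $n\ne k$, and at $k$ it equals $Ch_{k+1}=e$. Finally, $(H-E)g=(H-E)f$ because $h^-$ is a solution.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $E\in\mathcal B_\omega$, and let $\phi=\delta_ke_j$ be any basis vector. Let $\xi$ be the initial vector of the solution $h$ in Lemma \ref{glue}. Then $h=h^++h^-$, where $h^+$ and $h^-$ are the solutions with initial vectors
\begin{equation}\label{split}
\pi^s\xi+\pi^c\xi\qquad\text{and}\qquad\pi^u\xi ,
\end{equation}
respectively. By \eqref{transfer}, \eqref{ph} and the definition of $\mathcal B_\omega$, the sequence $h^+_n$ is bounded as $n\to+\infty$, and $h^-_n$ is bounded as $n\to-\infty$. So the fundamental solution $g$ of Lemma \ref{glue} is bounded, and Lemma \ref{cut} gives
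\[
R\,\mu_\phi\big([E-R^{-1},E+R^{-1}]\big)\le3(1+2\|C\|)^2\sup_n|g_n|^2
\]
for all integers $R\ge1$. This is \eqref{lip}. Thus $\mathcal B_\omega\subset Y$, and Lemma \ref{vp} completes the proof. \qed

\subsection{Proof of Theorem \ref{quant}}

We repeat the argument and keep track of the constants. Put
\begin{align*}
M&=\max_{0\le n\le2/\epsilon}\big\|(A_E)_n(\omega)|_{E^c_{A_E}}\big\|,\\
\kappa&=\max\Big\{\|\pi^c\|,\ \sup_{n\ge0}\|(A_E)_n(\omega)\pi^s\|,\ \sup_{n\le0}\|(A_E)_n(\omega)\pi^u\|\Big\},\\
b&=\|C^{-1}\|\max_{n=1,2}\|(A_E)_n(\omega)^{-1}\|.
\end{align*}
By \eqref{ph}, $\kappa$ is finite. Let $R=\lfloor1/\epsilon\rfloor$, so that $\epsilon\le1/R\le2\epsilon$ and $R+1\le2/\epsilon$.

Take $\phi=\delta_ke_j$ with $k\in\{0,1\}$, and define $g$ by Lemma \ref{glue} and \eqref{split}. Formula \eqref{transfer} at $n=k+1$ gives $|\xi|\le b$. Since $h^+_k=-h^-_k$, for both values of $k$ we have $g_n=h^+_n$ when $n\ge1$ and $g_n=-h^-_n$ when $n\le0$. Therefore $|g_n|\le\kappa b(1+M)$ for all $n\le R+1$. As $(2R+1)/R^2\le6\epsilon$, Lemma \ref{cut} yields
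\[
\mu_\phi(E-\epsilon,E+\epsilon)\le6(1+2\|C\|)^2\kappa^2b^2\,\epsilon\,(1+M)^2 .
\]
Summing over the $2m$ choices of $\phi$ proves the theorem with
\begin{equation}\label{K}
K=12m(1+2\|C\|)^2\kappa^2b^2 .
\end{equation}
\qed

\begin{rem}
A partially hyperbolic splitting is continuous in $\omega$ and persists, with uniform constants, under small perturbations of the cocycle (see \cite[Appendix B]{BDV}). So $K$ is bounded uniformly in $\omega$ and, for the continued splitting, locally uniformly in $E$.
\end{rem}

\section{Subordinacy for infinite-range operators}\label{sec:inf}

As in \cite{KL,WXZ}, we bound the resolvent of $L=L_{v,w}$ from below. The tent function takes the place of their averaged Green's formula.

\begin{proof}[Proof of Theorem \ref{inf}]
Since $u\ne0$, \eqref{liminf} forces $\alpha\ge0$. We may assume $\alpha\le1$, because a bounded $u$ satisfies \eqref{liminf} with $\alpha=1$, and $D^{+,\alpha}_{\mu_\phi}\ge D^{+,1}_{\mu_\phi}$ for $\alpha\ge1$.

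For an integer $R\ge1$, put $\|u\|_R^2=\sum_{|n|\le R}|u_n|^2$ and $\chi_n=\max\{0,1-2|n|/R\}$. Then
\[
(L-E)(\chi u)=\sum_kw_kd^{(k)},\qquad d^{(k)}_n=(\chi_{n+k}-\chi_n)u_{n+k}.
\]
If $|k|\le R/2$, then $d^{(k)}_n=0$ unless $|n+k|\le R$, so $\|d^{(k)}\|\le2|k|R^{-1}\|u\|_R$. If $|k|>R/2$, then
\[
\|d^{(k)}\|\le2\|\chi\|_{\ell^2}\|u\|_\infty\le2R^{1/2}\|u\|_\infty\le6|k|^{3/2}R^{-1}\|u\|_\infty .
\]
Let $\epsilon=1/R$ and $z=E+i\epsilon$, and let $R\to\infty$ along a sequence on which $\|u\|_R=O(R^{\alpha/2})$. Summing over $k$ and using $\|\chi u\|\le\|u\|_R$, we get $\|(L-z)(\chi u)\|=O(\epsilon^{1-\alpha/2})$. Moreover,
\[
\|(L-\bar z)^{-1}\phi\|\,\|(L-z)(\chi u)\|\ge|\langle\phi,\chi u\rangle|\longrightarrow|\langle\phi,u\rangle|>0 .
\]
Hence $\epsilon^{2-\alpha}\|(L-\bar z)^{-1}\phi\|^2$ does not tend to $0$.

On the other hand, put $q(t)=t^{-\alpha}\mu_\phi(E-t,E+t)$. By the spectral theorem and Fubini's theorem,
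\[
\epsilon^{2-\alpha}\|(L-\bar z)^{-1}\phi\|^2
=\int\frac{\epsilon^{2-\alpha}\,d\mu_\phi(x)}{(x-E)^2+\epsilon^2}
=\int_0^\infty q(\epsilon s)\,\frac{2s^{1+\alpha}}{(1+s^2)^2}\,ds .
\]
If $D^{+,\alpha}_{\mu_\phi}(E)=0$, then $q$ is bounded on $(0,\infty)$ and $q(t)\to0$ as $t\to0$. The last integral then tends to $0$ by dominated convergence, a contradiction.
\end{proof}

\begin{rem}
This proof applies unchanged to matrix coefficients with $w_{-k}=w_k^*$ and $v_n=v_n^*$, and in particular to \eqref{strip}. If $E\in\mathcal B_\omega$ and $E^c_{A_E}(\omega)\ne\{0\}$, there is a bounded solution with $(u_0,u_1)\ne0$, so $D^{+,1}_{\mu_\omega}(E)>0$. Thus the density of $\mu_\omega$ is positive at Lebesgue-almost every such energy.
\end{rem}

\appendix

\section{An unbounded solution outside the spectrum}\label{app}

Let $v=0$. Let $w_k=|k|^{-3}$ if $|k|$ is a power of $2$, and $w_k=0$ otherwise. Write $L=L_{v,w}$.

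\begin{proposition}
For every $E\in\R$ and $\alpha>0$ there is a sequence $u$ with $u_0=1$ that satisfies \eqref{liminf} and $Lu=Eu$, each sum in \eqref{long} having only finitely many nonzero terms.
\end{proposition}

\begin{proof}
Enumerate $\Z$ as $n_1,n_2,\dots$, and let $u^0=\delta_0$ and $R_0=0$. Given a finitely supported $u^{j-1}$, choose an integer $R_j>R_{j-1}$ such that $[-R_j,R_j]$ contains $n_j$ and the support of $u^{j-1}$, and $\|u^{j-1}\|^2\le R_j^\alpha$. Choose a power of two $k_j>4R_j$, and put $p_j=n_j+k_j>R_j$.

For $i<j$ we have $0<|(p_j-n_i)-k_j|<k_j/2$, so $p_j-n_i$ is positive and is not a power of $2$. Thus $(L-E)\delta_{p_j}$ vanishes at $n_1,\dots,n_{j-1}$, while at $n_j$ it equals $w_{k_j}\ne0$. Set $u^j=u^{j-1}+c_j\delta_{p_j}$, with $c_j$ chosen so that $(L-E)u^j$ vanishes at $n_j$.

Let $u=\delta_0+\sum_jc_j\delta_{p_j}$. The terms added after step $j$ do not enter the equation at $n_j$, so that equation is a finite sum and is satisfied. Also $u=u^{j-1}$ on $[-R_j,R_j]$, which gives \eqref{liminf}.
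\end{proof}

For $|E|>\|L\|$ the measure $\mu_{\delta_0}$ vanishes near $E$. So the word ``bounded'' cannot simply be deleted from Theorem \ref{inf}, even when $w_k=O(|k|^{-3})$.

\end{document}
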